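\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\def\qed{\hfill \rule{4pt}{7pt}\medskip}
\def\pf{\noindent {\it Proof. }}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A linear Haj\'os theorem: subdivisions or small subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $TK_k$ denote a subdivision of $K_k$. Haj\'os conjectured that chromatic number $k$ forces $TK_k$, whereas the true threshold has order $k^2/\log k$. We show that, up to a constant factor, this failure is caused entirely by small subgraphs. For every $\eps>0$ there is a constant $C$ such that every graph with chromatic number at least $Ck$ contains $TK_k$ or a $k$-chromatic subgraph with at most $k^{2+\eps}$ vertices. No single $C$ works for all $\eps$. We also show that, for each $k$, there is a finite list of $k$-chromatic graphs such that every graph with chromatic number at least $8k$ contains a subdivision of one of them. For $k\ge 7$, the bound $8k$ cannot be lowered to $k$.
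\end{abstract}

\section{Introduction}

Graphs are finite and simple. We write $TK$ for a subdivision of a graph $K$, and call the images of the vertices of $K$ its \textit{branch vertices}. He, Wang and Yu \cite{HWY2,HWY4} proved the conjecture of Kelmans and Seymour that 5-connected nonplanar graphs contain $TK_5$. One motivation for that conjecture is a question about coloring: which subdivisions does the chromatic number force?

Haj\'os conjectured that every $k$-chromatic graph contains $TK_k$. This holds for $k\le 4$ \cite{Di52}, fails for $k\ge 7$ \cite{Ca79}, and is open for $k=5,6$; see \cite{D4CT} for recent progress when $k=5$. For large $k$ it fails by more than any constant factor. Erd\H{o}s and Fajtlowicz \cite{EF81} showed that graphs without $TK_k$ can have chromatic number of order $k^2/\log k$. A matching upper bound, conjectured by Fox, Lee and Sudakov \cite{FLS13}, was obtained very recently in \cite{New26}.

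The graphs of Erd\H{o}s and Fajtlowicz have $\Theta(k^2)$ vertices. Our main result says that every graph which violates Haj\'os' conjecture by a large constant factor has a subgraph of nearly this order that is $k$-chromatic.

\begin{theo}\label{main}
For every $\eps>0$ there exists $C$ such that, for every positive integer $k$ and every graph $G$ with $\chi(G)\ge Ck$, one of the following holds:
\begin{itemize}
\item[$(i)$] $G$ contains $TK_k$.
\item[$(ii)$] $G$ has a $k$-chromatic subgraph with at most $k^{2+\eps}$ vertices.
\end{itemize}
\end{theo}

If a larger exponent is allowed, the constants are small.

\begin{theo}\label{poly}
There is a positive integer $c$ with the following property. Let $t\ge 3$ and $k\ge t-1$ be integers. If $G$ contains no $TK_t$, and every subgraph of $G$ with at most $t^c$ vertices is $k$-colorable, then $\chi(G)<2k+6t$.
\end{theo}

Taking all $k$-chromatic graphs with at most $k^c$ vertices, we get a linear form of Haj\'os' conjecture in which a finite list replaces $K_k$.

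\begin{cor}\label{list}
For every $k\ge 3$ there is a finite set ${\cal F}_k$ of $k$-chromatic graphs such that every graph $G$ with $\chi(G)\ge 8k$ contains a subdivision of a member of ${\cal F}_k$.
\end{cor}

It is natural to expect that $k^{2+\eps}$ can be replaced by $k^2$ in Theorem~\ref{main}, and one might hope to replace $8k$ by $k$ in Corollary~\ref{list}. Both statements are false.

\begin{theo}\label{eps}
For every $C$ there exists $\eps>0$ such that, for infinitely many $k$, some graph $G$ with $\chi(G)\ge Ck$ satisfies neither $(i)$ nor $(ii)$ of Theorem~\ref{main}.
\end{theo}

\begin{theo}\label{nolist}
Let $k\ge 7$ and let ${\cal F}$ be a finite set of $k$-chromatic graphs. Then some $k$-chromatic graph contains no subdivision of a member of ${\cal F}$.
\end{theo}

The closest earlier result known to us concerns minors. Delcourt and Postle \cite{DP25} reduced the linear Hadwiger conjecture to graphs with $O(t\log^4t)$ vertices, and Theorem~\ref{main} is a counterpart for subdivisions. It does not imply the bound in \cite{New26}. It gives information in the range $k\ll\chi(G)\ll k^2/\log k$, where that bound does not apply. Liu and Wood \cite{LW22} obtained a linear bound for a different relaxation of Haj\'os' conjecture, in which color classes may have components of bounded order. We do not settle the cases $k=5,6$ of the conjecture itself.

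Section 2 states the results that we quote. In Section 3, we show that a clique minor of polynomial order gives $TK_t$ in a $(2t-2)$-connected graph. In Section 4, we color the graphs with no such minor and prove Theorem~\ref{poly}. In Section 5, we lower the exponent from $c$ to $2+\eps$. Theorems~\ref{eps} and \ref{nolist} are proved in Section 6.

\section{Previous results}

We write $|G|=|V(G)|$, $[n]=\{1,\ldots,n\}$ and $\log=\log_2$. For $U\subseteq V(G)$, let $N(U)$ be the set of vertices outside $U$ with a neighbor in $U$, and let $N[U]=U\cup N(U)$. The \textit{branch sets} of a $K_h$ minor are $h$ disjoint connected vertex sets, every two joined by an edge. In a tree-decomposition, the \textit{torso} at a node is obtained from the subgraph induced by its bag by making the intersection with each neighboring bag a clique.

The first result is due to Nguyen \cite{Ng24}, who sharpened a theorem of Gir\~ao and Narayanan \cite{GN22}.

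\begin{lem}\label{conn}
Let $\kappa$ be a positive integer. If $\chi(G)\ge 49\kappa/16$ then $G$ has a $(\kappa+1)$-connected subgraph $J$ with $\chi(J)\ge\chi(G)-2\kappa+2$.
\end{lem}

The next is the linkage theorem of Robertson and Seymour \cite[Section 5]{RS95}.

\begin{lem}\label{link}
Let $Z\subseteq V(G)$ be partitioned into pairs, and let $G$ have a $K_h$ minor with $h\ge 3|Z|/2$. Suppose there is no separation $(A,B)$ of order less than $|Z|$ such that $Z\subseteq V(A)$ and some branch set is disjoint from $V(A)$. Then the pairs can be joined by disjoint paths.
\end{lem}

A graph $H$ is \textit{$p$-almost embeddable} if, for some set $A$ of at most $p$ vertices, $H-A=H_0\cup H_1\cup\cdots\cup H_s$ with $s\le p$, where
\begin{itemize}
\item $H_0$ is embedded in a surface of Euler genus at most $p$, avoiding the interiors of $s$ disjoint discs,
\item $H_1,\ldots,H_s$ (the \textit{vortices}) are pairwise disjoint, and
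\item for $i\in[s]$, the vertices $x_1,\ldots,x_r$ of $H_0\cap H_i$ lie in order on the boundary of the $i$th disc, and $H_i$ has a path-decomposition of width at most $p$ whose $j$th bag contains $x_j$.
\end{itemize}
We need the graph minor structure theorem of Robertson and Seymour, with the polynomial bounds of Gorsky, Seweryn and Wiederrecht \cite{GSW25}.

\begin{lem}\label{gm}
Every graph with no $K_h$ minor has a tree-decomposition in which neighboring bags share at most $p$ vertices and every torso is $p$-almost embeddable, where $p=h^{O(1)}$.
\end{lem}

A \textit{layering} is an ordered partition of the vertices in which the ends of each edge lie in equal or consecutive parts. The following is due to Dujmovi\'c, Morin and Wood \cite{DMW17}.

\begin{lem}\label{layer}
If $H$ is $p$-almost embeddable with $A=\emptyset$, then $H$ has a layering and a tree-decomposition such that each bag has $O(p^2)$ vertices in each layer.
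\end{lem}

Finally, we use Haxell's theorem on disjoint representatives \cite{Ha95}.

\begin{lem}\label{haxell}
Let $I$ be finite and let ${\cal P}_i$, $i\in I$, be families of sets of size at most $s$. Suppose that, for every nonempty $I'\subseteq I$, no set of size at most $(2s-1)(|I'|-1)$ meets all members of $\bigcup_{i\in I'}{\cal P}_i$. Then there are pairwise disjoint sets $P_i\in{\cal P}_i$, $i\in I$.
\end{lem}

\section{Clique minors}

In Sections 3--5, $t\ge 3$ is an integer. We start with a counting observation.

\begin{lem}\label{few}
Suppose $G$ contains no $TK_t$, and let $X\subseteq V(G)$. Then any family of disjoint connected subgraphs of $G-X$, each with at least $t$ neighbors in $X$, has at most $\binom{|X|}{2}$ members.
\end{lem}

\pf Consider the members in turn, and assign to each a pair of its neighbors in $X$ that has not been assigned before. If this is impossible for some member, then every two of its neighbors in $X$ are joined through a different earlier member, and $G$ contains $TK_t$. \qed

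Lemma~\ref{link} has been used to turn clique minors into subdivisions by Grohe and Marx \cite{GM15} and by Liu and Thomas \cite{LT19}, among others. We need a version in which the connectivity is linear in $t$ and the order of the minor is polynomial in $t$.

\begin{lem}\label{minor}
Every $(2t-2)$-connected graph with a $K_{2t^8}$ minor contains $TK_t$.
\end{lem}

\pf Suppose $G$ is a counterexample, with branch sets $M_1,\ldots,M_{2t^8}$. Call $U\subseteq V(G)$ \textit{small} if $N[U]$ is disjoint from some branch set. In that case no branch set is contained in $U$, so $N[U]$ meets at most $|N(U)|$ branch sets. Subsets of small sets are small. For $W,U\subseteq V(G)$, let
$$f_W(U)=|N(U)-W|-(t-1)|U\cap W|.$$
Since $|N(U)-W|=|N[U]-W|-|U-W|$, the function $f_W$ is submodular. Call $W$ \textit{free} if $f_W(U)\ge 0$ for all small $U$. The empty set is free. Choose a free set $W$ with $|W|\le t$ and with $|W|$ maximum, and put $f=f_W$.

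Obtain $G'$ from $G-W$ by adding, for each $w\in W$, $t-1$ copies of $w$, each adjacent to all of $N(w)-W$. Let $Z$ be the set of these copies.

\begin{itemize}
\item[(1)] $G'$ has no separation $(A,B)$ of order less than $|Z|$ such that $Z\subseteq V(A)$ and some branch set is disjoint from $W\cup V(A)$.
\end{itemize}
Suppose it does. Let $W'$ be the set of vertices of $W$ with a copy in $A-B$, and let $U=W'\cup(V(A-B)-Z)$. Then $U$ is small and $N(U)-W\subseteq V(A\cap B)-Z$. All copies of the vertices of $W-W'$ lie in $A\cap B$. Hence $|N(U)-W|<(t-1)|W'|$, that is, $f(U)<0$. This proves (1).

If $|W|=t$, partition $Z$ into pairs, one for each pair of vertices of $W$. By (1), Lemma~\ref{link} applies in $G'$ with the branch sets that avoid $W$, and it gives $TK_t$ in $G$. So $|W|\le t-1$. Consequently $f(U)\le t-2$ implies $|N(U)|\le t-2+(t-1)^2<t^2$. Thus

\begin{itemize}
\item[(2)] if $U$ is small and $f(U)\le t-2$ then $N[U]$ meets fewer than $t^2$ branch sets; so the union of two such sets is small.
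\end{itemize}

By (2) and submodularity, the small sets with $f=0$ are closed under union. Let $U_0$ be the largest one. At least $2t^8-2t^2$ branch sets $M_i$ avoid $W\cup N[U_0]$. Choose a vertex $v_i$ in each of them. Since $W\cup\{v_i\}$ is not free, some small $U$ has $f_{W\cup\{v_i\}}(U)<0$. If $v_i\notin U$, this forces $v_i\in N(U)$ and $f(U)=0$, contrary to $v_i\notin N[U_0]$. Hence $v_i\in U$ and $f(U)\le t-2$. Let $U_i$ be a maximal small set with $v_i\in U_i$ and $f(U_i)\le t-2$.

Form a digraph on these indices, with an arc from $i$ to $j\ne i$ when $N[U_i]$ meets $M_j$. Its out-degrees are less than $t^2$, so it is $2t^2$-colorable. Hence there is a set $I$ of at least $t^6-1$ indices with $N[U_i]\cap M_j=\emptyset$ for all distinct $i,j\in I$. Partition $I$ into $I_1,I_2$ with $|I_1|=|Z|\le(t-1)^2$.

A set of fewer than $|Z|$ vertices misses some $M_j$ with $j\in I_1$. So by (1) and Menger's theorem, $G'$ has $|Z|$ disjoint paths from $Z$ to $\{v_j:j\in I_1\}$. We regard them as paths in $G$, with $t-1$ of them starting at each vertex of $W$. If such a path $P$ starts in $U_i$, where $i\in I_2$, let $x(P,i)$ be its first vertex outside $U_i$. Then $x(P,i)\in N(U_i)-W$.

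\begin{itemize}
\item[(3)] For each $P$ there are at most $t-1$ distinct vertices $x(P,i)$.
\end{itemize}
After renumbering, let $x(P,1),\ldots,x(P,m)$ be distinct and occur on $P$ in this order. Put $B_j=U_j\cap\cdots\cap U_m$. For $j<m$ we have $x(P,j)\in B_{j+1}-U_j$. The set $U_j\cup B_{j+1}$ is small by (2), so $f(U_j\cup B_{j+1})>f(U_j)$ by the maximality of $U_j$. Submodularity now gives $f(B_j)<f(B_{j+1})$. As $f(B_1)\ge0$ and $f(B_m)\le t-2$, we have (3).

\medskip
Let $X$ consist of $W$ and all the vertices $x(P,i)$. By (3), $|X|\le t^3$. For $i\in I_2$ we have $v_i\notin X$, and $X$ contains at least $(t-1)|U_i\cap W|$ vertices of $N(U_i)-W$. Hence $|N(U_i)-X|\le f(U_i)\le t-2$.

Write $N'$ for neighborhoods in $G-X$. Choose $D_i\subseteq U_i-X$ with $v_i\in D_i$, so that $|N'(D_i)|$ is minimum and then $|D_i|$ is minimum. Then $G[D_i]$ is connected and $|N'(D_i)|\le t-2$.

\begin{itemize}
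\item[(4)] The sets $D_i$, $i\in I_2$, are pairwise disjoint.
\end{itemize}
Suppose $D_i\cap D_j\ne\emptyset$. Then $E_i=D_i-N'[D_j]$ is a proper subset of $D_i$ containing $v_i$, and
$$N'(E_i)\subseteq (N'(D_i)-D_j)\cup(D_i\cap N'(D_j)).$$
The same holds with $i$ and $j$ exchanged. Adding, we get $|N'(E_i)|+|N'(E_j)|\le|N'(D_i)|+|N'(D_j)|$. This contradicts the choice of $D_i$ or $D_j$, and proves (4).

\medskip
Since $G$ is $(2t-2)$-connected and $N[D_i]\ne V(G)$, each $D_i$ has at least $t$ neighbors in $X$. But $|I_2|\ge t^6-t^2>\binom{t^3}{2}$, contrary to Lemma~\ref{few}. \qed

\section{A polynomial bound}

We first treat graphs of bounded tree-width. The recursion resembles the construction of tree-partitions of graphs of bounded degree (see \cite{DO95}), with Lemma~\ref{few} in place of a bound on the degrees.

\begin{lem}\label{tw}
Let $w\ge t$. Suppose $G$ has tree-width less than $w$ and contains no $TK_t$, and every subgraph of $G$ with at most $9w^3$ vertices is $k$-colorable. Then $\chi(G)\le 2k+t-1$.
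\end{lem}

\pf Fix $2k+t-1$ colors, and a tree-decomposition with a rooted tree $T$ and bags of size at most $w$. We prove the following by induction on $|D|$; the lemma is the case $D=V(G)$.

\begin{itemize}
\item[$(*)$] If $D\subseteq V(G)$, $|N(D)|\le 3w$, and $N(D)$ is precolored with at most $k+t-1$ colors, then $D$ can be colored so that no edge with an end in $D$ is monochromatic.
\end{itemize}

We may assume $D\ne\emptyset$. Consider the connected subgraphs of $G[D]$ with at least $t$ neighbors in $N(D)$. For each of them, the nodes whose bags meet it form a subtree of $T$. By Lemma~\ref{few}, at most $\binom{3w}{2}$ of these subtrees are pairwise disjoint. For subtrees of a tree, the packing and covering numbers are equal, so some $\binom{3w}{2}$ or fewer nodes meet them all. Add a node whose bag meets $D$, and take the closure under lowest common ancestors. We obtain a set $S$ of at most $2\binom{3w}{2}+2\le 9w^2$ nodes such that each component of $T-S$ has at most two neighbors in $S$.

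Let $Y$ be the set of vertices of $D$ in the bags at $S$. Then $0<|Y|\le 9w^3$, so we can color $G[Y]$ with $k$ colors not used on $N(D)$. Let $D'$ be the vertex set of a component of $G[D-Y]$. By the choice of $S$, it has at most $t-1$ neighbors in $N(D)$. The nodes whose bags meet $D'$ lie in one component of $T-S$, so $D'$ has at most $2w$ neighbors in $Y$. Hence $|N(D')|\le 3w$, and at most $k+t-1$ colors appear on $N(D')$. Now apply induction to each such $D'$. \qed

DeVos et al.\ \cite{De04} partitioned graphs with an excluded minor into two graphs of bounded tree-width. When there is no $TK_t$, we can instead make one of the parts $O(t)$-colorable.

\begin{lem}\label{split}
If $G$ has no $TK_t$ and no $K_h$ minor, then $V(G)$ has a partition $V_1,V_2$ such that $\chi(G[V_1])\le t+6$ and $G[V_2]$ has tree-width $h^{O(1)}$.
\end{lem}

\pf Take the tree-decomposition in Lemma~\ref{gm} and root it. Fix a node $z$ with torso $H$, and use the notation $A,H_0,\ldots,H_s$ of Section 2. Let $S_z$ be the intersection of $V(H)$ with the parent bag (empty at the root).

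Let $E_z$ consist of $A\cup S_z$, the vertices of $H-S_z$ with at least $t$ neighbors in $S_z$ in the graph $G$, and the vertices of the largest subgraph of $H_0$ with minimum degree at least 7 (if there is one). By Euler's formula, the last subgraph has at most $6p$ vertices. So by Lemma~\ref{few}, $|E_z|\le 8p+\binom p2$. Let $U_z$ be the set of vertices in vortices, and let $P_z=V(H)-(E_z\cup U_z)$. Put $V_1=\bigcup_zP_z$ and $V_2=V(G)-V_1$.

The sets $P_z$ are disjoint, and each $G[P_z]$ is 6-degenerate. List these sets in order of the depth of $z$, and order each $P_z$ so that every vertex has at most 6 earlier neighbors in $P_z$. All other earlier neighbors of a vertex of $P_z$ lie in $S_z$, and there are at most $t-1$ of them. Hence $\chi(G[V_1])\le t+6$.

For each vortex, add a new vertex adjacent to all its vertices and put it in every bag of that vortex. This turns $H-A$ into a $(p+1)$-almost embeddable graph to which Lemma~\ref{layer} applies. Each vortex lies in at most three layers, so $H[U_z]$ has tree-width $O(p^3)$. Therefore $H[E_z\cup U_z]$ has tree-width $O(p^3)$. Since $V_2\cap V(H)\subseteq E_z\cup U_z$, the graph $G[V_2]$ is a subgraph of a clique-sum of graphs of tree-width $O(p^3)$, and the lemma follows. \qed

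\noindent{\it Proof of Theorem~\ref{poly}.} Let $w=t^{O(1)}$ be an integer, at least $t$, that exceeds the tree-width bound in Lemma~\ref{split} for $h=2t^8$. Choose $c$ so that $9w^3\le t^c$ for all $t\ge3$.

Suppose $\chi(G)\ge 2k+6t\ge 8t-2$. By Lemma~\ref{conn} with $\kappa=2t-3$, $G$ has a $(2t-2)$-connected subgraph $J$ with $\chi(J)\ge 2k+2t+8$. By Lemma~\ref{minor}, $J$ has no $K_{2t^8}$ minor. So Lemmas~\ref{split} and \ref{tw} give $\chi(J)\le(t+6)+(2k+t-1)$, a contradiction. \qed

\section{Finding $TK_t$}

It remains to consider graphs whose order is polynomial in $t$. We use expansion, as Koml\'os and Szemer\'edi \cite{KS96} did, and we build the subdivision from units similar to those of Liu and Montgomery \cite{LM17}.

For $A,Y\subseteq V(H)$, let $B^r_H(A,Y)$ be the set of vertices at distance at most $r$ from $A-Y$ in $H-Y$. Call $H$ \textit{$\ell$-expanding} if $|B^\ell_H(A,Y)|>|H|/2$ whenever $A\ne\emptyset$ and $|A|\ge\ell|Y|$. In such a graph, any two nonempty sets of size at least $\ell|Y|$ are joined in $H-Y$ by a path with at most $2\ell+1$ vertices.

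In the next two lemmas, $n\ge m\ge4$ are real numbers and
$$\ell=\lceil 2(n/m)\log^2n\rceil .$$

\begin{lem}\label{expand}
If $|G|\le n$, then there is a set $S$ of at most $m$ vertices such that every component of $G-S$ is $\ell$-expanding.
\end{lem}

\pf Let $\eta=m/(n\log n)$; so $\eta\ell\ge2\log n\ge4$. While some component $H$ of the current graph has a set $A$ with $|A|\le|H|/2$ and $|N_H(A)|<\eta|A|$, delete $N_H(A)$. This at least halves the order of the component containing any given vertex of $A$. So each vertex lies in $A$ at most $\log n$ times, and at most $\eta n\log n=m$ vertices are deleted.

Let $H$ be a final component, and let $A,Y\subseteq V(H)$ with $A\neq\emptyset$ and $|A|\ge\ell|Y|$. Put $A_i=B^i_H(A,Y)$. Then $|Y|\le\eta|A|/4\le\eta|A_i|/2$ for all $i\ge 0$. Hence $|A_{i+1}|\ge(1+\eta/2)|A_i|$ as long as $|A_i|\le|H|/2$. Since $(1+\eta/2)^\ell\ge2^{\eta\ell/2}\ge n$, we have $|A_\ell|>|H|/2$. \qed

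\begin{lem}\label{step}
Suppose $k\ge t\ge340\ell^3$ and $m\ge10^4t^2\ell^3$. Let $|G|\le n$, and suppose every subgraph of $G$ with at most $m$ vertices is $k$-colorable. If $\chi(G)\ge52k$ then $G$ contains $TK_t$.
\end{lem}

\pf Deleting at most $m$ vertices from a subgraph of $G$ lowers its chromatic number by at most $k$. So by Lemma~\ref{expand}, $G$ has an $\ell$-expanding subgraph $G_0$ with $\chi(G_0)\ge51k$.

Let $b=340\ell^3$. A \textit{unit} consists of the following:
\begin{itemize}
\item a vertex $v$ and $2t$ nontrivial paths starting at $v$ and otherwise disjoint, whose union has at most $40t\ell^2$ vertices (we call these paths \textit{legs}, and their other ends \textit{terminals});
\item for each terminal $r$, a set $L_r$ of $b$ neighbors of $r$, these sets being pairwise disjoint.
\end{itemize}
The sets $L_r$ may meet the legs. A unit has at most $3tb$ vertices in all.

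\begin{itemize}
\item[(1)] $G_0$ contains $2t$ disjoint units.
\end{itemize}
Suppose we have found fewer than $2t$, and delete their vertices, of which there are at most $6t^2b\le m$. By Lemma~\ref{expand}, what remains has an $\ell$-expanding subgraph $H$ with $\chi(H)\ge49k$. By Lemma~\ref{conn}, $H$ has a $16t$-connected subgraph $J$ with $\chi(J)\ge17k$. After the deletion of any $m$ or fewer vertices, $J$ still has chromatic number at least $16k>b$. Since $16t(b+1)\le m$, we can greedily choose $16t$ disjoint stars in $J$, each with $b$ leaves, and a further vertex $v$. Let $P_1,\ldots,P_{16t}$ be paths in $J$ from $v$ to the centers of the stars, disjoint except at $v$.

If $2t$ of the paths $P_i-v$ have fewer than $6\ell^2$ vertices each, they give a new unit. So we may assume that $P_i-v$ has at least $6\ell^2$ vertices for $i\in[8t]$. Let $A_i$ and $A_i'$ be its subpaths on the first and the last $3\ell^2$ vertices, respectively. We bypass the middle portions, as in the flow-shortening argument of Kolman and Scheideler \cite{KS06}.

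We choose, one at a time, $4t$ disjoint paths in $H-v$ with at most $2\ell+1$ vertices each. Each of them is to join some $A_i$ to some $A'_j$, where neither $A_i$ nor $A'_j$ was selected before. At each step, let $Y$ consist of $v$ and the vertices of the earlier paths; so $|Y|\le12t\ell$. The unselected $A_i$ have at least $12t\ell^2\ge \ell|Y|$ vertices in total, and so do the unselected $A'_j$. As $H$ is $\ell$-expanding, the next path exists.

Each chosen path, together with its $A_i$ and $A'_j$, forms a connected graph with at most $9\ell^2$ vertices that contains a neighbor of $v$ and the center of a star. No vertex lies in more than two of these $4t$ graphs. So by Menger's theorem, their union contains $2t$ disjoint paths from $N(v)$ to the centers. Adding $v$ gives a new unit, and (1) follows.

\medskip
Let $F$ be the set of vertices on the legs of these units; so $|F|\le80t^2\ell^2$. Call a set $T$ of terminals \textit{blocked} if there exists $Y\subseteq V(G_0)$ with $|Y|\le5\ell^2|T|$ such that
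$$|B^{\ell^2}_{G_0}(L_r,F\cup Y)|\le|G_0|/2\quad\mbox{for all } r\in T.$$

\begin{itemize}
\item[(2)] Every blocked set has fewer than $t^2$ terminals.
\end{itemize}
Suppose $T$ is blocked by $Y$, and $|T|\ge t^2$. Put $Y'=F\cup Y$. Then $|Y'|\le85\ell^2|T|$, so
$$|G_0|\ge b|T|\ge4\ell|Y'|.$$
For $T'\subseteq T$, write $B_i(T')=B^{i\ell}_{G_0}(\bigcup_{r\in T'}L_r,Y')$. Expansion gives $|B_1(T)|>|G_0|/2$. Suppose $|B_i(T')|>|G_0|/2$ and $|T'|>1$, and split $T'$ into two nearly equal parts. One part $T''$ has $|B_i(T'')|>|G_0|/4\ge\ell|Y'|$, and hence $|B_{i+1}(T'')|>|G_0|/2$. Repeating this, we find $r\in T$ with $|B_i(\{r\})|>|G_0|/2$ for some $i\le1+\lceil\log n\rceil\le\ell$. This contradiction proves (2).

\medskip
Let $T_0$ be a maximal blocked set (the empty set is blocked). A union of two disjoint blocked sets is blocked, so no nonempty set of terminals disjoint from $T_0$ is blocked. By (2), we can select $t$ units, each with at least $t$ terminals outside $T_0$. For every two selected units, choose a pair $\{r,r'\}$ of terminals outside $T_0$, one from each, so that these $\binom t2$ pairs are disjoint. Let ${\cal P}_{rr'}$ consist of the vertex sets of the paths in $G_0-F$ from $L_r$ to $L_{r'}$ with at most $2\ell^2+1$ vertices.

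Suppose a set $Y\subseteq V(G_0)$ with $|Y|\le5\ell^2j$ meets all members of $j\ge1$ of these families. For each of the $j$ pairs, the sets $B^{\ell^2}_{G_0}(L_r,F\cup Y)$ and $B^{\ell^2}_{G_0}(L_{r'},F\cup Y)$ are disjoint, so one of them has size at most $|G_0|/2$. This gives a blocked set of $j$ terminals outside $T_0$, which is impossible. Therefore Lemma~\ref{haxell} gives disjoint paths, one from each family. Extend each path by one edge at each end to reach its two terminals. Together with the corresponding legs, these paths form a $TK_t$. \qed

\noindent{\it Proof of Theorem~\ref{main}.} We may assume $\eps\le1$, and we write $t$ for the integer $k$ in the statement. Suppose $G$ satisfies neither $(i)$ nor $(ii)$. We must show that $\chi(G)/t$ is bounded in terms of $\eps$. This is trivial for $t\le2$. For $t\geq 3$, Theorem~\ref{poly} gives $\chi(G)<2t^c+6t$. So we may assume that $t$ is large in terms of $\eps$.

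Let $x_0=2+\eps$ and $x_{i+1}=x_i+\delta_i$, where $\delta_i=\frac14\min\{x_i-2,1\}$. Let $s$ be the first index with $x_s\ge c$; it depends only on $\eps$. For $i<s$, take $m=t^{x_i}$ and $n=t^{x_{i+1}}$. Then $\ell=O(t^{\delta_i}\log^2t)$, and hence
$$10^4\ell^3\le t^{4\delta_i}=\min\{m/t^2,\,t\}.$$
Since $(ii)$ fails, subgraphs of $G$ with at most $t^{x_0}$ vertices are $t$-colorable. By Lemma~\ref{step} and induction, subgraphs with at most $t^{x_i}$ vertices are $52^it$-colorable for all $i\le s$. Theorem~\ref{poly} now gives $\chi(G)<(2\cdot52^s+6)t$. \qed

\section{Two constructions}

In the first construction, each of $L$ levels forces many new colors, but a small subgraph cannot contain enough of the graph for these contributions to add up.

\medskip
\noindent{\it Proof of Theorem~\ref{eps}.} Fix an integer $L\ge\max\{2,96C\}$, and let $s$ be a sufficiently large integer. For $j\in[L]$, put
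$$s_j=8^{L-j}s,\qquad f_j=2^{s_j},\qquad u=f_L,\qquad t=f_1^8,\qquad q_j=\frac{ts_j}{2f_j},\qquad n_j=\frac{t^2}{f_j^4}.$$
Thus $t=u^{8^L}$, $t^{7/8}\le q_j\le t$ and $t^{3/2}\le n_j\le t^2$.

\begin{itemize}
\item[(1)] There is a graph $F_j$ on $f_j$ vertices with $\chi(F_j)\le2f_j/s_j$ and $\omega(F_j)\le3s_j$, in which any two sets of at least $6s_j$ vertices (not necessarily disjoint) are joined by an edge.
\end{itemize}
The bounds on $\chi$ and $\omega$ hold with high probability in the random graph $G(f_j,1/2)$; see \cite{Bo01}. The expected number of pairs of disjoint $3s_j$-sets with no edge between them is at most $f_j^{6s_j}2^{-9s_j^2}=o(1)$. This gives (1).

\begin{itemize}
\item[(2)] There is a graph $Q_j$ with $|Q_j|\le n_j$, $\chi(Q_j)=q_j$ and $\omega(Q_j)\le11$, in which every subgraph with at most $n_j/u$ vertices has chromatic number at most $q_j/L$.
\end{itemize}
Drop the subscripts, and consider $G(n,p)$ with $p=3q\ln n/n\le n^{-1/5}$. The expected number of copies of $K_{12}$ is at most $n^{12}p^{66}=o(1)$. The expected number of independent sets of size $a=\lceil n/q\rceil$ is at most $(ne^{-p(a-1)/2})^a=o(1)$. Let $d=\lfloor q/L\rfloor$. For $r\le n/u$ we have $erp/d=O(L\ln n/u)\le1/2$. So the expected number of sets of size $r$, $1\le r\le n/u$, that span at least $rd/2$ edges is at most
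$$\sum_r n^r(erp/d)^{rd/2}\le\sum_{r\ge1}(n2^{-d/2})^r=o(1).$$
Take an outcome with none of these structures. Its subgraphs with at most $n/u$ vertices are $(d-1)$-degenerate, and its chromatic number is at least $q$. Deleting vertices until the chromatic number is $q$ proves (2).

\medskip
For each $x\in[f_1]\times\cdots\times[f_L]$, $j\in[L]$ and $a\in V(F_j)$, take a copy $Q(x,j,a)$ of $Q_j$. We call it a \textit{class} with \textit{address} $x$, \textit{level} $j$ and \textit{column} $a$. Obtain $G$ from the disjoint union of the classes by adding all edges between $Q(x,j,a)$ and $Q(x',j',a')$ whenever
\begin{itemize}
\item $x=x'$ and $j\ne j'$, or
\item $j=j'$, the addresses $x,x'$ first differ in coordinate $j$, and $aa'\in E(F_j)$.
\end{itemize}
For a sequence $y$ of length $j-1$, let $B_y$ be the union of the classes of level $j$ whose addresses begin with $y$. Then $|B_y|\le f_j^3n_j\le t^2/u$. We divide $B_y$ into $f_j$ \textit{rows} according to the $j$th coordinate of the address.

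\begin{itemize}
\item[(3)] $\chi(G)\ge Lt/24$.
\end{itemize}
Take a proper coloring with at most $Lt$ colors. Call a color \textit{wide} in a row of level $j$ if it occurs there in at least $6s_j$ columns. By (1), no color is wide in two rows of the same $B_y$. So each $B_y$ has a row with at most $Lt/f_j\le q_j/2$ wide colors. Choose the coordinates of an address $x$ successively, always selecting such a row. Each class $Q(x,j,a)$ then uses at least $q_j/2$ colors that are not wide in its row. Hence the classes with address $x$ and level $j$ use at least $f_jq_j/(12s_j)=t/24$ colors. These color sets are disjoint for distinct $j$, and (3) follows.

\begin{itemize}
\item[(4)] $G$ contains no $TK_t$.
\end{itemize}
Suppose it does. A clique meets at most $3s_j$ classes of level $j$, so $\omega(G)\le33Ls_1$. By Tur\'an's theorem, at least $t^2/(66Ls_1)-t/2$ pairs of branch vertices are nonadjacent. Consider the path of the subdivision joining such a pair, and let $j$ be the least level of an internal vertex. By the definition of $G$, the addresses of all vertices of this path, including its ends, begin with the same sequence $y$ of length $j-1$. Charge the path to $y$, and note that it has an internal vertex in $B_y$.

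If $t_y$ branch vertices have addresses beginning with $y$, then the number of paths charged to $y$ is at most $\min\{|B_y|,t_y^2\}\le t_y\sqrt{|B_y|}\le t_yt/\sqrt u$. The total is therefore at most $Lt^2/\sqrt u$. For large $s$ this is a contradiction.

\begin{itemize}
\item[(5)] Every subgraph $H$ of $G$ with $|H|\le ut^2$ is $3t$-colorable.
\end{itemize}
Call a class of level $j$ \textit{heavy} if it contains more than $n_j/u$ vertices of $H$. There are at most $u^2f_j^4\le f_j^6$ such classes. Observe that if some vertices of level $j$ are properly colored inside each class with $d$ colors, then pairing these colors with a coloring of $F_j$ gives a proper coloring of all those vertices with at most $2df_j/s_j$ colors. We split $H$ into three parts.

The vertices in classes that are not heavy need at most $t/L$ colors on each level, by (2) and this observation. So they need at most $t$ colors in all.

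Next take the heavy classes whose level is largest among the heavy classes with the same address. Two of these on different levels are not joined by any edge. So by the observation, $t$ colors suffice for all of them.

The remaining heavy classes of level $j<L$ have at most $Lf_{j+1}^6$ distinct addresses. Distinct classes with the same address and level are not joined, so $q_j$ colors suffice for each address. Since $Lf_{j+1}^6q_j=Lts_j/(2f_{j+1}^2)\le t/L$, the third part is also $t$-colorable. This proves (5).

\medskip
Let $k=4t$ and $\eps=8^{-L}/2$; so $k^{2+\eps}\le ut^2$. By (3), $\chi(G)\ge Ck$. By (4) and (5), both $(i)$ and $(ii)$ of Theorem~\ref{main} fail. \qed

The second construction lengthens Catlin's 7-chromatic example \cite{Ca79}.

\medskip
\noindent{\it Proof of Theorem~\ref{nolist}.} Let $N\geq 1$ be an upper bound on the orders of the graphs in ${\cal F}$. It suffices to find $G$ with $\chi(G)\ge k$ such that $H$ is $(k-1)$-colorable whenever $|H|\le N$ and $G$ contains $TH$. Adding a vertex adjacent to all of $G$ turns an example for $k$ into one for $k+1$, since the new vertex can be avoided by deleting at most one vertex of $H$. So we may assume $k=7$.

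Arrange $2N+3$ disjoint cliques, called \textit{layers}, in a cycle, and join consecutive layers completely. Their sizes, in order, are $3$ (repeated $2N$ times), $2,3,2$. Call this graph $G$. In a 6-coloring, the first $2N$ layers would alternate between two complementary sets of colors. The layers of size 2 would then use four colors in total, leaving only two for the triangle between them. Hence $\chi(G)\ge7$.

Suppose $G$ contains $TH$, where $|H|\le N$ and $H$ is minimal subject to not being 6-colorable. Then $H$ has minimum degree at least 6. Identify the vertices of $H$ with the branch vertices. Number the layers cyclically as $L_0,L_1,\ldots,L_{2N+2}$ so that $L_0$ has no branch vertex, and let $W_i=L_i\cap V(H)$, with $W_{2N+3}=\emptyset$. Call an edge of $H$ \textit{outer} if its path meets $L_0$. There are at most three outer edges. Let $e_i$ be the number of edges with exactly one end in $W_i$ that are outer or have their other end in an earlier layer.

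\begin{itemize}
\item[(1)] If $W_i\ne\emptyset$ and $e_i\le3$, then $e_i=3$, and either $|W_i|=1$, or $W_i$ is a triangle of $H$ and $|W_{i+1}|=3$. In the latter case each vertex of $W_i$ has degree 6, is adjacent to all of $W_{i+1}$, and is incident with one of the edges counted by $e_i$.
\end{itemize}
Let $a=|W_i|$ and $a'=|W_{i+1}|$. The path of a non-outer edge from $W_i$ to a later layer ends in $W_{i+1}$ or passes through $L_{i+1}-W_{i+1}$. Summing degrees over $W_i$ gives
$$6a\le a(a-1)+e_i+aa'+3-a'.$$
This fails if $a=2$, and gives $e_i=3$ if $a=1$. If $a=3$ it forces $e_i=a'=3$, with equality throughout. So (1) holds.

\medskip
Apply (1) to the first nonempty $W_i$. Either $W_i$ is a triangle with one outer edge at each vertex, or $W_i=\{v\}$ and $v$ is an end of all three outer edges. In the second case, let $W_{i'}$ be the next nonempty set. All edges counted by $e_{i'}$ end at $v$, so $e_{i'}\le|W_{i'}|$. By (1), $W_{i'}=L_{i'}$ is a triangle of $H$. Non-outer paths from $v$ cannot pass this layer, so $v$ has exactly three non-outer edges, and they go to $W_{i'}$. The symmetric statements hold for the last nonempty set $W_j$. Since $|H|\ge7$, we have $j\ne i$, and each outer edge joins $W_i$ to $W_j$.

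As $H$ is simple, $W_i$ and $W_j$ are not both singletons. Suppose both are triangles, and take a 6-coloring of $H-W_i$. Three colors are missing from $W_{i+1}$. Each vertex of $W_i$ has just one further colored neighbor, and these three neighbors have distinct colors. So the coloring extends to $W_i$, a contradiction.

Hence we may assume that $W_i=\{v\}$, and that $N_H(v)$ is the union of the triangles $W_{i'}$ and $W_j$. The three paths from $v$ to $W_{i'}$ cross every layer between $L_i$ and $L_{i'}$. The three paths from $v$ to $W_j$ avoid $L_{i'}$, so they cross every layer between $L_j$ and $L_i$ on the side containing $L_0$. All these layers have size 3. Since $G$ has two layers of size 2, one of them is a layer $L_h$ with $i'<h<j$.

Let $S$ consist of $W_h$ and one end of each edge whose path has an internal vertex in $L_h$. Then $|S|\le2$, and $S$ separates $W_{i'}$ from $W_j$ in $H-v$. In a 6-coloring of $H-v$, choose $x\in W_{i'}$ and $x'\in W_j$ whose colors do not appear on $S$. If their colors differ, exchange these two colors in the component of $H-v-S$ containing $x$. Now at most five colors appear on $N_H(v)$, so $H$ is 6-colorable, a contradiction. \qed

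\end{document}
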